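\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{lemI}{Lemma I}
\newtheorem*{lemII}{Lemma II}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\def\bA{\mathbb A}\def\bB{\mathbb B}\def\bL{\mathbb L}\def\bR{\mathbb R}\def\bZ{\mathbb Z}
\def\cD{\mathcal D}\def\cE{\mathcal E}\def\cR{\mathcal R}\def\cS{\mathcal S}\def\cV{\mathcal V}\def\cZ{\mathcal Z}
\def\eps{\varepsilon}\def\La{\Lambda}\def\om{\omega}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\nb}{\operatorname{nb}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{\bf Low-density Riesz gas on a planar lattice:\\ sub-lattice ground states\\ and absence of a devil's staircase}
\author{Claude}
\date{Autonomous unpublished manuscript}
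\maketitle

\begin{abstract}
We determine the ground states of the lattice gas with repulsion $|x-y|^{-s}$, $s>3$, on an arbitrary planar Bravais lattice, for all sufficiently small chemical potentials $\mu>0$. They are the shifts of finitely many nearly equilateral {\it sub-lattices}, and they obey a {\it Peierls bound}. Consequently, the ground-state density takes only values $1/N$ and has locally finitely many jumps. The {\it devil's staircase}, which is known in one dimension and has been predicted in two, does not occur at low density.

The condition $s>3$ is sharp. For $2<s\le3$, which includes the dipolar gas, the same description holds outside a set of values $\mu$ of vanishing relative measure, but it fails on infinitely many intervals accumulating at $0$.

On $\bZ^2$ we show that the gaps between successive plateau indices $N$ have order between $N^{1/5}$ and $N^{2/5}$, and we find an explicit infinite sequence of plateaux. The proofs combine the sharp Gaussian minorants for the triangular lattice with geometric rigidity and Diophantine approximation.
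\end{abstract}

\section{The Riesz gas on a planar lattice. Ground states}

\subsection{Introduction. An outline of the results.}
Particles that occupy lattice sites and repel each other by a power law $r^{-s}$ serve as a model for electrons in narrow bands, adsorbed atoms, polar molecules ($s=3$) and Rydberg atoms ($s=6$). On $\bZ$, the ground states are the generalized Wigner lattices of Hubbard \cite{Hu} and Pokrovsky--Uimin \cite{PU}. Every rational density is stable on an interval of chemical potentials, and these intervals form a complete devil's staircase \cite{BB,BS}.

The corresponding problem in the plane has remained open. The rigorous results known to us concern steep potentials and high densities on $\bZ^2$; cf.\ \cite{Ke,Wa}. At low density the particles tend to form a triangular lattice, which in general does not fit the host lattice. It has been widely expected that this conflict again produces a devil's staircase. Slutskin, Slavin and Kovtun \cite{SSK} argued, for general repulsive potentials and host lattices, that the ground states consist of stripes ordered by the one-dimensional rule. Numerical evidence of a staircase for $s=3$ is reported in \cite{CT,KMS}. For the Coulomb interaction, a low-density staircase of nearly triangular crystals is conjectured in \cite{RP}.

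Two neighboring problems have been solved. For a hard-core exclusion on $\bZ^2$, Mazel, Stuhl and Suhov \cite{MSS} proved that the periodic ground states are shifted sub-lattices unless rows of particles can slide, and Krachun \cite{Kr} proved that sliding is absent for large diameters. In the continuum, Theil \cite{Th} established crystallization for a class of short-range potentials, and the universal optimality of the triangular lattice was recently proved in \cite{O1,O2}; see also \cite{FP}. The continuum theorem gives the leading asymptotics of the minimal energy of the lattice gas, but it does not identify a ground state.

In this paper we solve the low-density problem for $s>3$. We prove the following.
\begin{description}
\item[(i)] For $s>3$, every host lattice and every small $\mu$, all periodic ground states are shifts of sub-lattices. These sub-lattices solve a finite minimization problem, and any deviation from them costs energy proportional to its size. See Theorem 1.
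\item[(ii)] Hence the low-density phase diagram is a sequence of first-order transitions between densities $1/N_j$. There are no other plateaux, and no striped or quasi-periodic phases. In particular, the picture of \cite{SSK} fails in this regime.
\item[(iii)] For $2<s\le3$ assertion (i) remains true for most small $\mu$, but not for all. See Theorem 2.
\item[(iv)] On $\bZ^2$ the indices $N_j$ form a set of density zero. It contains all large solutions $N$ of the Pell equation $t^2-3N^2=1$. See Theorem 3.
\end{description}
We do not treat positive temperatures or exponents $s\le2$, and our threshold for $\mu$ is not explicit.

\begin{remark}
The difference between one and two dimensions comes from rotations. On $\bZ$, the preferred spacing $D$ typically lies at a distance of order $1$ from the integers, so two spacings compete. In the plane, an equilateral triangle of side $D$ can be rotated so as to fit the host lattice up to an error $o(1)$. Two adjacent lattice triangles that do not form a parallelogram differ by an amount of order at least $1$, and this is much more costly. \quad$\blacktriangle$
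\end{remark}

\subsection{Periodic ground states.}
We identify $\bR^2$ with $\mathbb C$, put $\om=e^{i\pi/3}$ and write $\bB(z,r)$ for a closed disk. Fix $s>2$ and a {\it host lattice} $\bL\subset\bR^2$ of covolume $1$. A configuration $X\subseteq\bL$ has the formal Hamiltonian
\begin{equation}
H(X)=\sum_{\{x,y\}\subseteq X}|x-y|^{-s}-\mu\,\sharp X,\qquad\mu>0.
\end{equation}
All sub-lattices are of finite index. A configuration is {\it periodic} if it is invariant under a sub-lattice. Its energy per unit area is denoted by $e(X)=e_\mu(X)$. A {\it periodic ground state} (PGS) is a minimizer of $e$ among all periodic configurations. A {\it ground-state measure} is an $\bL$-invariant probability measure on configurations with the least expected energy per unit area.

The results are stated in Section 2. In Section 3 we prove a localized stability inequality for the triangular lattice and its small linear deformations. In Section 4 these inequalities are glued together into the Peierls bound. Section 5 deals with the arithmetic of the plateaux on $\bZ^2$.

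\section{Optimal sub-lattices. Main results}

\subsection{A minimization problem for sub-lattices.}
Consider the problem
\begin{equation}\label{opt}
e_*(\mu)=\min\{e_\mu(\La):\ \La\hbox{ is a sub-lattice of }\bL\}.
\end{equation}
Its solutions are called {\it optimal} sub-lattices. If $\La$ has index $N$, then $e_\mu(\La)$ is affine in $\mu$ with slope $-1/N$, and $e_\mu(\La)\ge-\mu/N$. Also, $e_\mu(n\bL)<0$ for large $n$. Hence only finitely many sub-lattices compete in \eqref{opt} as long as $\mu$ stays away from $0$, and $e_*$ is concave and piecewise affine. Let $\mu_1>\mu_2>\ldots$ be its break points, and let $N_j$ be the index of the optimal sub-lattices for $\mu_{j+1}<\mu<\mu_j$.

Let $\bA=\bZ+\om\bZ$ be the unit triangular lattice; its density is $\rho_0=2/\sqrt3$. Define $D=D(\mu)$ by
\begin{equation}\label{D}
\mu=\bar\mu D^{-s},\qquad \bar\mu=\frac{s+2}4\sum_{v\in\bA\setminus0}|v|^{-s}.
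\end{equation}
Differentiation shows that $D\bA$ minimizes $e_\mu$ among the dilates of $\bA$.

\begin{lemI}
As $\mu\to0$, every optimal sub-lattice has a basis $u,v$ with $|u|=D+o(1)$ and $v=\om u+o(1)$. For $\bL=\bZ^2$ both errors are $O(D^{-1/5})$.
\end{lemI}

In particular, there are infinitely many break points, $\mu_j\to0$ and $N_j\uparrow\infty$.

\subsection{Main results.}
A point $z\in\bR^2$ is {\it correct} for $X$ if, inside $\bB(z,2D)$, the set $X$ coincides with a shift of an optimal sub-lattice. Let $\theta(X)$ be the area fraction of incorrect points.

\begin{theorem}
Let $s>3$. There exists $\mu_*=\mu_*(s,\bL)>0$ such that the following holds for $0<\mu<\mu_*$.
\begin{description}
\item[(i)] There is $c(\mu)>0$ such that every periodic $X\subseteq\bL$ obeys
\begin{equation}\label{peierls}
e(X)\ge e_*(\mu)+c(\mu)\,\theta(X).
\end{equation}
\item[(ii)] The PGSs are exactly the $\bL$-shifts of the optimal sub-lattices. Every ground-state measure is concentrated on this finite set.
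\end{description}
Consequently, for large $j$ the ground-state density equals $1/N_j$ on $(\mu_{j+1},\mu_j)$.
\end{theorem}

\begin{theorem}
Let $2<s\le3$.
\begin{description}
\item[(i)] Assertions {\rm(i)} and {\rm(ii)} of Theorem $1$ hold for all $\mu\in[t,2t]$ outside a set of measure $o(t)$, as $t\to0$.
\item[(ii)] Every break point $\mu_j$ has a neighborhood in which no sub-lattice is a PGS.
\end{description}
\end{theorem}

\begin{theorem}
Let $\bL=\bZ^2$ and $s>2$. There are $c,C>0$ such that
$$cN_j^{1/5}\le N_{j+1}-N_j\le CN_j^{2/5}.$$
The sequence $N_j$ contains all but finitely many of the numbers $N=4,15,56,209,780,\ldots$ defined by $t+N\sqrt3=(2+\sqrt3)^k$, $t,N\in\bZ$.
\end{theorem}

\subsection{Two quoted theorems.}
We use the convention $\hat f(k)=\int f(x)e^{-2\pi ik\cdot x}dx$. The first result is the existence of sharp Gaussian minorants \cite{O1,O2}; see also \cite[Proposition 4.1]{FP}. We state it rescaled to $\bA$, whose dual lattice is denoted by $\bA^*$.

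\begin{thmA}
For every $\alpha>0$ there is a real even Schwartz function $f$ on $\bR^2$ such that $f(x)\le e^{-\alpha|x|^2}$, with equality on $\bA\setminus0$, and $\hat f\ge0$, with equality on $\bA^*\setminus0$.
\end{thmA}

The second is the rigidity estimate of Friesecke, James and M\"uller \cite{FJM}.

\begin{thmB}
There is an absolute constant $C$ such that for every disk $\bB$ and every $w\in H^1(\bB,\bR^2)$ there is a rotation $R$ with $\int_\bB|\nabla w-R|^2\le C\int_\bB\dist^2(\nabla w,SO(2))$.
\end{thmB}

\section{Stability of the triangular lattice. Proof of Lemma I}

From now on, unless stated otherwise, we measure lengths in units of $D$. The host lattice becomes $\tau\bL$ with $\tau=1/D$, and the chemical potential becomes $\bar\mu$. Put $e_0=e(\bA)<0$ and $V(x)=|x|^{-s}$. Fix $r_0\in(0,1/4)$ with $(2r_0)^{-s}\ge\bar\mu+1$. Constants $c,C>0$ do not depend on $\tau$, on the configuration or on the weight introduced below.

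In Sections 3.1--3.3 the host lattice plays no role: $X$ is any periodic subset of $\bR^2$ with mutual distances at least $r_0$. For a periodic function $F$ we write $\av F$ for its spatial mean and $\av F_X$ for its sum over $X$ per unit area.

\subsection{Regular points, weights and Voronoi cells.}
For $x\in X$ let $\nb(x)=X\cap\bB(x,3/2)\setminus\{x\}$. Put $\delta_0=1/100$. Let $d(x)$ be the least $\delta\le\delta_0$ for which
$$\nb(x)=\{y_0,\ldots,y_5\},\qquad|y_j-x-\xi\om^j|\le\delta\quad\hbox{for some }|\xi|=1,$$
and put $d(x)=\delta_0$ if there is no such $\delta$. We call $x$ {\it regular} if $d(x)<\delta_0$. Its {\it star} then consists of the six triangles $xy_jy_{j+1}$. Let $d_r(x)$ be the maximum of $d$ on $X\cap\bB(x,r+3)$. The {\it void} $\cV$ is the set of points at distance more than $2/3$ from $X$.

\begin{lemma}\label{chart}
Let $r\ge1$.

{\rm(i)} Suppose that $X$ meets $\bB(z,r)$ and all points of $X\cap\bB(z,r+3)$ are regular. Then the stars of the points of $X\cap\bB(z,r+1)$ triangulate a region containing $\bB(z,r)$. There is a continuous map $w:\bB(z,r)\to\bR^2$ which, on each triangle, agrees with an orientation-preserving affine map of this triangle onto a unit triangle of $\bA$.

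{\rm(ii)} There is $c_1>0$ such that, if $d_r(x)\le c_1r^{-2}$, the map $w$ on $\bB(x,r)$, normalized by $w(x)=0$, differs from a rigid motion by at most $Cr^2d_r(x)$. It maps $X\cap\bB(x,r)$ bijectively onto a subset of $\bA$ containing $\bA\cap\bB(0,r-1)$.
\end{lemma}

\begin{proof}
(i) A triangle in the star of a regular point lies in the star of each of its other regular vertices. Every point of the triangle is within $0.6$ of a vertex, and the star of $x$ covers $\bB(x,0.8)$. Suppose two triangles share a point, and take their vertices $x,x'$ within $0.6$ of it. Either $x=x'$, or $x'\in\nb(x)$ and the point is interior to the union of the two triangles on the edge $xx'$. In both cases the triangles belong to one star, so they meet properly. The union of the triangles is thus non-empty, closed and relatively open in $\bB(z,r)$, and so covers this disk. All vertices have degree six. Therefore an affine map of one triangle onto a triangle of $\bA$ continues uniquely across edges to the whole simply connected disk.

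(ii) On each triangle $\nabla w$ is within $Cd_r(x)$ of a rotation, so it changes by at most $Cd_r(x)$ across an edge. A radius of the disk meets at most $Cr$ triangles. Hence $|\nabla w-R|\le Crd_r(x)$ for a single rotation $R$. For small $c_1$ all assertions follow.
\end{proof}

A {\it weight} is a $C^2$ function $\chi:\bR^2\to[0,1]$ having a common lattice of periods with $X$. It comes with a number $h$ and a periodic union $Z$ of unit disks such that $|\nabla\chi|\le h$, $|\nabla^2\chi|\le h^2$, and $\nabla\chi=0$ outside $Z$. Put
$$n=\av{\chi^2}_X,\qquad a=\av{\chi^2},\qquad\cD=\av{\chi^2d^2}_X+\av{\chi^21_\cV},\qquad\cE=h^2\av{1_Z}.$$
For $\chi\equiv1$ we take $\cE=0$. For a potential $P$ put
$$P[X,\chi]=\Big\langle\chi(x)^2\sum_{y\in X\setminus x}P(y-x)\Big\rangle_X.$$
The points of $X$ within distance $r\ge1$ of $Z$ have density at most $Cr^2\av{1_Z}$. Moreover, $\chi(x)^2\le2\chi(y)^2+2h^2r^21_{\{\dist(x,Z)\le r\}}$ for $|x-y|\le r$. Thus, for $0\le F\le1$,
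\begin{equation}\label{transfer}
\Big\langle\chi(x)^2\sum_{y\in X\cap\bB(x,r)}F(y)\Big\rangle_X\le Cr^2\av{\chi^2F}_X+Cr^6\cE.
\end{equation}

Let $C_x$ be the intersection of the Voronoi cell of $x$ with $\bB(x,2/3)$, and let
$$\cS=\Big\langle\chi(x)^2\sum_{y\in\nb(x)}(|y-x|-1)\Big\rangle_X.$$

\begin{lemma}\label{area}
We have
\begin{align}
a&=\av{\chi^2|C_x|}_X+\av{\chi^21_\cV}+O(\sqrt{\cD\cE}+\cE),\label{a1}\\
a&=\tfrac{\sqrt3}2\,n+\tfrac1{2\sqrt3}\,\cS+O(\cD+\cE).\label{a2}
\end{align}
\end{lemma}

\begin{proof}
The cells $C_x$ and the void partition the plane. Expand $\chi^2$ on $C_x$ about $x$. Since $\int_{C_x}(z-x)\,dz=O(d(x))$, the error is $O(h\chi(x)d(x)+h^2)$, and it vanishes when $\dist(x,Z)>1$. The Cauchy--Schwarz inequality gives \eqref{a1}. For regular $x$, the cell is a perturbed regular hexagon of side $1/\sqrt3$. Hence
$$|C_x|=\tfrac{\sqrt3}2+\tfrac1{2\sqrt3}\sum_{y\in\nb(x)}(|y-x|-1)+O(d(x)^2).$$
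This formula is trivial when $d(x)=\delta_0$, and \eqref{a2} follows.
\end{proof}

\subsection{Margins of potentials.}
We say that a radial potential $P$ {\it has margin} $\kappa\in\bR$ if there are constants $m,p,C$ such that
\begin{equation}\label{margin}
P[X,\chi]\ge mn-pa+\kappa\cD-C\cE
\end{equation}
for all $X$ and $\chi$, with equality for $X=\bA$, $\chi\equiv1$. Margins behave linearly under finite sums with non-negative coefficients. Put $G_\alpha(x)=e^{-\alpha|x|^2}$.

The first lemma is the linear programming bound of Cohn and Kumar \cite{CK}, localized in the manner of the IMS formula \cite[Section 3.1]{CFKS}.

\begin{lemma}\label{LP}
Every $G_\alpha$ has margin $0$.
\end{lemma}

\begin{proof}
Take $f$ from Theorem A; then $G_\alpha[X,\chi]\ge f[X,\chi]$. Replacing $\chi(x)^2$ by $\chi(x)\chi(y)$ in $f[X,\chi]$ changes it by $\frac12\langle\sum_y(\chi(x)-\chi(y))^2f(y-x)\rangle_X=O(\cE)$. Since $\hat f\ge0$, the periodic signed measure $\chi\cdot(\sum_x\delta_x-\rho_0\,dz)$ has non-negative $f$-energy. Therefore
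$$f[X,\chi]\ge-f(0)n+2\rho_0\av{\chi\,(f*\chi)}_X-\rho_0^2\av{\chi\,(f*\chi)}-C\cE.$$
As $f$ is even and rapidly decreasing, $|f*\chi-\hat f(0)\chi|\le Ch^2(1+\dist(\cdot,Z))^{-3}$. This gives \eqref{margin} with $m=2\rho_0\hat f(0)-f(0)$ and $p=\rho_0^2\hat f(0)$. Equality for $\bA$ follows from Poisson summation.
\end{proof}

The next lemma rests on a cancellation of first-order terms, of the kind exploited in \cite{Th}. For radial $W$ put $\|W\|=\sup_{r\ge r_0}(1+r)^k(|W|+|W'|+|W''|)$, where $k$ is a sufficiently large absolute constant.

\begin{lemma}\label{pert}
Every radial $W$ with $\|W\|<\infty$ has margin $-C\|W\|$.
\end{lemma}

\begin{proof}
Suppose $W$ is supported in $\bB(0,r)$, $r\ge1$, and has $C^2$ norm at most $1$ on $|x|\ge r_0$. We write $O_r(\cdot)$ for a bound whose constant is at most $C$ times a fixed power of $r$. We will find $m,p=O_r(1)$ with
\begin{equation}\label{two}
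W[X,\chi]=mn-pa+O_r(\cD+\cE).
\end{equation}
The lemma then follows by a smooth partition of unity in $|x|$.

For $u:\bA\to\bR^2$ consider $Lu=\sum_{v\ne0}\nabla W(v)\cdot(u(v)-u(0))$. This functional vanishes on infinitesimal rigid motions. The linearization of the proof of Lemma \ref{chart}(ii) shows that on $\bB(0,r)$ the field $u$ differs from such a motion by at most $Cr^2\max|(u(v')-u(v))\cdot(v'-v)|$. Here the maximum is over the directed unit edges $(v,v')$ of $\bA$ in $\bB(0,r+2)$. By the Hahn--Banach theorem,
$$Lu=\sum\gamma(v,v')\,(u(v')-u(v))\cdot(v'-v),\qquad\sum|\gamma|=O_r(1),$$
with $\gamma$ supported on these edges. After averaging, $\gamma$ is invariant under the rotation by $\om$.

Call $x$ {\it tame} if $d_{4r}(x)\le c_1(4r)^{-2}$. For tame $x$ let $x_v\in X$ be the point that is mapped to $v$ in Lemma \ref{chart}(ii). With $W_0=\sum_{v\ne0}W(v)$, Taylor's formula gives
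$$\sum_{y\ne x}W(y-x)=W_0+\sum\gamma(v,v')\,(|x_{v'}-x_v|-1)+O_r(d_{4r}(x)^2).$$
If $x$ is not tame, the same formula holds trivially with the sum over $(v,v')$ omitted. Multiply by $\chi(x)^2$ and sum over $x$. In each linear term replace $\chi(x)^2$ by $\chi(x_v)^2$. The error is $O_r(\chi(x)^2d_{4r}(x)^2+h^2)$, and it vanishes when $\dist(x,Z)>4r$.

Now every pair $(y,y')$ with $y'\in\nb(y)$ contributes $\Gamma(y,y')\chi(y)^2(|y'-y|-1)$, where $\Gamma(y,y')=O_r(1)$. Suppose $d_{10r}(y)\le c_1(10r)^{-2}$. Then all $x\in X\cap\bB(y,4r)$ are tame, and their maps $w$ differ from that of $y$ by orientation-preserving symmetries of $\bA$. Hence $\Gamma(y,y')$ equals the constant $\Gamma_0=\sum_v\gamma(v,v+1)$. For all other $y$, replacing $\Gamma(y,y')$ by $\Gamma_0$ costs $O_r(\chi(y)^2d_{10r}(y)^2)$. By \eqref{transfer},
$$W[X,\chi]=W_0n+\Gamma_0\cS+O_r(\cD+\cE),$$
and \eqref{a2} yields \eqref{two}.
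\end{proof}

\begin{lemma}\label{steep}
For some $\alpha_1$, the Gaussian $G_{\alpha_1}$ has a positive margin.
\end{lemma}

\begin{proof}
Put $U(r)=e^{-\alpha(r^2-1)}/(2\alpha)$. Use a fixed smooth cutoff to write $U=U_1+U_2$, where $0\le U_1\le U$, $U_1=U$ for $r\le1.2$ and $U_1=0$ for $r\ge1.4$. Then $\|U_2\|\to0$ as $\alpha\to\infty$. By Lemma \ref{pert} it suffices to show that $U_1$ has a positive margin independent of large $\alpha$. Set
$$\sigma(x)=\sum_{y\in\nb(x)}U_1(|y-x|)-6U(1)+2\sqrt3\,\big(|C_x|-\tfrac{\sqrt3}2\big).$$

(a) Let $d(x)$ be small. Write $|y_j-x|=1+t_j$, and let $\pi/3+\phi_j$ be the angle $y_jxy_{j+1}$. When all $t_j$ vanish, $|C_x|=\frac14\sum\tan(\frac\pi6+\frac{\phi_j}2)\ge\frac{\sqrt3}2+c|\phi|^2$. Also $\partial|C_x|/\partial t_j=\frac1{2\sqrt3}+O(|t|+|\phi|)$. Therefore
$$\sigma(x)\ge\sum_j\big(U(1+t_j)-U(1)+t_j\big)+c|\phi|^2-C|t|^2.$$
The inequality $e^{-y}-1+y\ge\frac13\min(y^2,|y|)$ with $y=\alpha(2t_j+t_j^2)$ shows that the $j$-th summand is at least $\frac16\min(\alpha t_j^2,|t_j|)-\frac12t_j^2$. So there are absolute constants $\delta_1,c>0$ such that $\sigma(x)\ge c\,d(x)^2$ whenever $d(x)\le\delta_1$ and $\alpha$ is large.

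(b) There is $\eta>0$ such that $|C_x|\ge\frac{\sqrt3}2+\eta$ whenever $d(x)>\delta_1$ and all distances in $X\cap\bB(x,3/2)$ are at least $1-\eta$. This follows by compactness from the equality case of Fejes T\'oth's bound \cite{FT}, whose proof we recall. If all distances are at least $1$, the bisectors cut disjoint caps from $\bB(x,1/\sqrt3)$, with central angles $\phi\le\pi/3$. Each such sector retains area $\frac16\sin\phi\ge\frac{\sqrt3}{4\pi}\phi$, and an uncut sector has area $\phi/6$. Thus $|C_x|\ge\sqrt3/2$. Equality forces six neighbors at the vertices of a regular unit hexagon, which leaves no room for further points in $\bB(x,3/2)$.

(c) Let $T$ be the set of points having a neighbor closer than $1-\eta$. For large $\alpha$ we have $\sigma\ge-4$ everywhere and $\sigma\ge U(1-\eta)-4$ on $T$.

Combining (a)--(c), we get
$$\sigma(x)\ge c\,d(x)^2+U(1-\eta)1_T(x)-5\sum_{y\in X\cap\bB(x,3/2)}1_T(y).$$
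Since $U(1-\eta)\to\infty$, inequality \eqref{transfer} gives $\av{\chi^2\sigma}_X\ge c\av{\chi^2d^2}_X-C\cE$. By \eqref{a1},
$$U_1[X,\chi]\ge(6U(1)+3)n-2\sqrt3\,a+c\cD-C\cE,$$
with equality for $X=\bA$, $\chi\equiv1$.
\end{proof}

\subsection{The Riesz potential. Deformed lattices.}

\begin{lemma}\label{split}
There is a decomposition $V=S+B$ into radial functions with the following properties. The function $B$ is continuous and $O(|x|^{-s})$ at infinity, and $\hat B$ is non-negative and supported in $\bB(0,1)$. The function $S$ is smooth on $|x|\ge r_0$, decreases rapidly with all its derivatives, and has a positive margin. The number $b=\hat B(0)>0$ can be made arbitrarily small.
\end{lemma}

\begin{proof}
We have $V=\int_0^\infty G_\alpha\,d\nu$ with $d\nu=\alpha^{s/2-1}d\alpha/\Gamma(s/2)$. For $I=[\alpha_1,\alpha_1+t]$, the function $\int_IG_\alpha\,d\nu$ differs from $\nu(I)G_{\alpha_1}$ by $O(t\nu(I))$ in the norm $\|\cdot\|$. By Lemmas \ref{pert} and \ref{steep} it has a margin $\kappa>0$ for some small $t$, which we fix.

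Put $V_0=\int_0^{\alpha_0}G_\alpha\,d\nu$. Then $\hat V_0(k)=\int_0^{\alpha_0}\frac\pi\alpha e^{-\pi^2|k|^2/\alpha}d\nu\ge0$, and $\hat V_0(0)=C\alpha_0^{s/2-1}$. Define $\hat B=\vartheta\hat V_0$, where $0\le\vartheta\le1$ is smooth, radial, supported in $\bB(0,1)$ and equal to $1$ near $0$. As $\alpha_0\to0$, we have $b\to0$ and $V_0-B\to0$ in the Schwartz topology. Also $\|\int_{\alpha_2}^\infty G_\alpha\,d\nu\|\to0$ as $\alpha_2\to\infty$. Finally, the integral over $[\alpha_0,\alpha_2]\setminus I$ is approximated in $\|\cdot\|$ by Riemann sums, which have margin $0$ by Lemma \ref{LP}. By Lemma \ref{pert}, $S=V-B$ has margin $\kappa/2$ for all small $\alpha_0$.
\end{proof}

We fix such a decomposition; constants may now depend on it. For a lattice $\La\subset\bR^2$ let $\rho(\La)$ be its density. Let $\eps(\La)$ be the minimum of $\|A-I\|$ over the matrices $A$ for which $A^{-1}\La$ is a rotated copy of $\bA$, and fix a minimizer $A_\La$. We call $\La$ {\it near-triangular} if $\eps(\La)\le1/10$. In that case $x\in X$ is a {\it $\La$-site} if $x+v\in X$ for each of the six shortest non-zero vectors $v\in\La$. A regular point is a $\La$-site for at most one $\La$, and then
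\begin{equation}\label{deps}
d(x)\ge c\,\eps(\La).
\end{equation}

For $\rho\in\bR$ define
$$F_\rho[X,\chi]=S[X,\chi]+(2b\rho-B(0)-2\bar\mu)\,n-b\rho^2a.$$
The non-zero dual vectors of a near-triangular lattice are longer than $1$. Hence Poisson summation and the positivity of $\hat B$ give
\begin{equation}\label{F}
2e(X)\ge F_\rho[X,1],\qquad F_\rho[\La,1]=2e(\La)-b(\rho-\rho(\La))^2.
\end{equation}
Let $m$ be the constant in \eqref{margin} for $S$. Both $S[t\bA,1]-m\rho(t\bA)$ and $F_{\rho_0}[t\bA,1]$ are stationary at $t=1$, the first by \eqref{margin} and the second by \eqref{D} and \eqref{F}. Therefore $m+2b\rho_0-B(0)-2\bar\mu=0$, and \eqref{margin} becomes
\begin{equation}\label{stab}
F_{\rho_0}[X,\chi]\ge2e_0\,a+c\cD-C\cE.
\end{equation}

We need a version of \eqref{stab} that is an equality for a deformed lattice $\La$. Let $d_\La$ and $\cV_\La$ be the function $d$ and the void of the set $A_\La^{-1}X$, carried back by $A_\La$. Put
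$$\cD_\La=\av{\chi^2d_\La^2}_X+\av{\chi^21_{\cV_\La}},\qquad\cR_\La=\av{\chi^21_{\{x\text{ is not a }\La\text{-site}\}}}_X.$$

\begin{lemma}\label{strain}
There is $\eps_0>0$ with the following property. Let $X$ have mutual distances at least $2r_0$, and let $\eps(\La)\le\eps$ and $|\rho-\rho(\La)|\le\eps$, where $\eps\le\eps_0$. Then
$$F_\rho[X,\chi]\ge\big(2e(\La)-b(\rho-\rho(\La))^2\big)a+c\cD_\La-C\eps^2\cR_\La-C\cE.$$
\end{lemma}

\begin{proof}
Put $A=A_\La$. We pass to the set $Y=A^{-1}X$ and the weight $\chi\circ A$. This multiplies all sums per unit area by $\det A$, and $\cE$ by a bounded factor. In the rest of the proof $\chi,n,a,d,\cD$ refer to $Y$. The potential becomes $S+P$, where $P(y)=S(Ay)-S(y)$. Both $P$ and $\nabla P$ are bounded by $C\eps$ times a fixed rapidly decreasing function.

For a rotated copy $\bA'$ of $\bA$ put $\pi(\bA')=\sum_{v\in\bA'\setminus0}P(v)$, and let $\pi_0=\pi(A^{-1}\La)=O(\eps)$. By six-fold symmetry, $\sum_v\nabla S(v)\otimes v$ is a multiple of the identity that does not depend on $\bA'$. Hence $\pi(\bA')=\pi_0+O(\eps^2)$.

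For regular $y\in Y$ let $\bA_y=\xi\bA$, with $\xi$ as in the definition of $d(y)$. If $Ay$ is a $\La$-site, then $\bA_y=A^{-1}\La$. Split $P$ by a partition of unity and use Lemma \ref{chart}(ii) as in the proof of Lemma \ref{pert}, now to first order only. This gives
$$\Big|\sum_{y'\ne y}P(y'-y)-\pi(\bA_y)\Big|\le C\eps\sum_{r=1}^\infty r^{-10}d_{4r}(y).$$
For irregular $y$ the same bound holds trivially with $\pi_0$ in place of $\pi(\bA_y)$. By \eqref{transfer},
$$|P[Y,\chi]-\pi_0n|\le C\eps\av{\chi^2d}_Y+C\eps^2\cR_\La+C\cE.$$
Add \eqref{margin} for $S$ and the remaining terms of $F_\rho$. The total coefficient of $n$ is $\pi_0+2b(\rho-\rho_0)=O(\eps)$. In this term we replace $n$ by $\rho_0a$, using the bound $|n-\rho_0a|\le C(\av{\chi^2d}_Y+\cD+\cE)$ from \eqref{a2}. We obtain
$$F_\rho\ge Ea+(c-C\eps)\cD-C\eps\av{\chi^2d}_Y-C\eps^2\cR_\La-C\cE,$$
where $E$ depends only on $\La$ and $\rho$. Every estimate used is an equality for $X=\La$, $\chi\equiv1$. Hence $E=F_\rho[\La,1]$, which is given by \eqref{F}.

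At a $\La$-site $d$ equals $0$ or $\delta_0$, so $\eps d\le C\eps d^2$. At any other point $\eps d\le td^2+\eps^2/t$ for every $t>0$. Choosing $t$ and $\eps_0$ small completes the proof.
\end{proof}

\subsection{Almost equilateral triangles. Proof of Lemma I.}
The following construction is due to Krachun \cite{Kr} for $\bZ^2$. It is written in the original units. Consider the homomorphism $z\mapsto(z,\om z)$ from $\mathbb C$ to the torus $(\mathbb C/\bL)^2$. A linear flow on a torus returns to every neighborhood of $0$ with bounded gaps. So for $\eta>0$ there is $T=T(\eta)$ such that each segment of length $T$ on either coordinate axis contains a point $z$ with $\dist(z,\bL)\le\eta$ and $\dist(\om z,\bL)\le\eta$. Choose such points $x\in[D-T,D]$ and $iy$, with $0\le y-\sqrt{D^2-x^2}\le T$. For $z=x+iy$, both $z$ and $\om z$ lie within $2\eta$ of $\bL$, and
$$0\le|z|-D\le C(T^{3/2}D^{-1/2}+T^2D^{-1}).$$
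The lattice points nearest to $z$ and $\om z$ generate a sub-lattice $\La$. Letting $\eta\to0$ slowly and rescaling, we get $\eps(\La)=o(\tau)$. For $\bZ^2$ we can use the points $2k$ and $2ki$ with $\dist(k\sqrt3,\bZ)\le\eta$. Since $\sqrt3$ is badly approximable, $T\le C/\eta$. The choice $\eta=D^{-1/5}$ then gives $\eps(\La)=O(\tau^{6/5})$.

The function $A\mapsto e(A\bA)$ is smooth. Its gradient at $I$ is a multiple of $I$ by symmetry, and it vanishes by \eqref{D}. Hence $e(\La)\le e_0+C\eps(\La)^2$, and
\begin{equation}\label{gap}
e_*\le e_0+o(\tau^2),\qquad\hbox{with $O(\tau^{12/5})$ in place of $o(\tau^2)$ for }\bL=\bZ^2.
\end{equation}

Now let $\La$ be optimal. Since $e(\La)<0$, it has no non-zero vector shorter than $2r_0$. By \eqref{F} and \eqref{stab} with $\chi\equiv1$, we have $c\cD\le e_*-e_0$. So the void fraction tends to $0$, the density of $\La$ is bounded below, and $d^2\le C(e_*-e_0)$ on $\La$. Two adjacent neighbors of $0$ form the required basis. \qed

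\section{The Peierls bound. Proof of Theorems 1 and 2}

\subsection{One sub-lattice per disk.}
Here the discreteness of the host lattice enters. Put
$$\Delta(z,r)=\sum_{x\in X\cap\bB(z,r)}d(x)^2+|\cV\cap\bB(z,r)|.$$

\begin{lemma}\label{rigid}
Let $X$ be an $r_0$-separated subset of $\tau\bL$, or of $\tau A^{-1}\bL$ with $\|A-I\|\le1/10$. Suppose $r\ge10$ and $\Delta(z,2r)<\delta_0^2$. Then this host has a near-triangular sub-lattice $\La$ such that all but $C\tau^{-2}\Delta(z,2r)$ points of $X\cap\bB(z,r)$ are $\La$-sites.
\end{lemma}

\begin{proof}
All points of $X\cap\bB(z,2r)$ are regular, and $X$ meets $\bB(z,r)$. Lemma \ref{chart}(i) gives a map $w$ on $\bB(z,r+2)$. By Theorem B, $\int|\nabla w-R|^2\le C\Delta(z,2r)$ for a rotation $R$. On each triangle $(\nabla w)^{-1}$ is close to a rotation and maps $\bA$ into the host. So distinct values of $\nabla w$ differ by at least $c\tau$. Let $Q$ be the value nearest to $R$. All other values are at least $c\tau/2$ away from $R$, so they occur on at most $C\tau^{-2}\Delta(z,2r)$ triangles inside the disk. Take $\La=Q^{-1}\bA$.
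\end{proof}

\begin{lemma}\label{major}
Given $M\ge1$ and a small $\delta>0$, the following holds for all large $K$ and all $\tau\le1$, with $\ell=K/\tau$. Let $X\subseteq\tau\bL$ be $r_0$-separated and $\Delta(z,10\ell)\le M$. Then there is a unique near-triangular sub-lattice $\La(z)$ such that all but $\delta\ell^2$ points of $X\cap\bB(z,5\ell)$ are $\La(z)$-sites. Two such centers at distance at most $\ell$ have the same sub-lattice, and
\begin{equation}\label{epsM}
\eps(\La(z))^2\le CM\ell^{-2}.
\end{equation}
\end{lemma}

\begin{proof}
Divide the square $z+[-5\ell,5\ell]^2$ into $k^2$ cells of side $t=10\ell/k$, where $k\ge20$. Call a cell with center $y$ {\it flawed} if $\Delta(y,4t)\ge\delta_0^2$. The number $J$ of flawed cells is at most $CM$. An unflawed cell contains at least $ct^2$ points, all regular. Lemma \ref{rigid} assigns to it a sub-lattice, with at most $C\tau^{-2}$ exceptional points in the cell and its four neighbors. If $K/k$ is large, adjacent unflawed cells therefore have the same sub-lattice.

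For $k>J$, the rows and columns without flawed cells form a connected set that misses at most $J^2$ cells. Its sub-lattice has at most $C(J^2k^{-2}+k^2K^{-2})\ell^2$ exceptional points in the square. Choose first $k$ and then $K$ to make this at most $\delta\ell^2$.

Finally, $\bB(z,\ell)$ contains at least $c\ell^2$ regular points. For small $\delta$ this gives uniqueness and the agreement between nearby centers. Together with \eqref{deps} it gives \eqref{epsM}.
\end{proof}

\subsection{The Peierls bound.}

\begin{lemII}
There is $\tau_*>0$ such that \eqref{peierls} holds for $\tau<\tau_*$ in each of the following cases.
\begin{description}
\item[(a)] $s>3$.
\item[(b)] $s>2$, and the density $\rho_*$ of an optimal sub-lattice satisfies
\begin{equation}\label{cond}
2(e(\La)-e_*)>b(\rho(\La)-\rho_*)^2
\end{equation}
for all near-triangular sub-lattices $\La$ with $\rho(\La)\ne\rho_*$.
\end{description}
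\end{lemII}

\begin{proof}
We choose $M,\delta,K,\tau_*$ in this order; the constants $c,C$ do not depend on them. Put $\ell=K/\tau$. By \eqref{gap} and Lemma I we may assume that
\begin{equation}\label{small}
e_*-e_0\le\ell^{-2},\qquad|\rho_*-\rho_0|\le\ell^{-1}.
\end{equation}
Fix a lattice of periods of $X$ whose non-zero vectors are longer than $100\ell$.

{\it Step 1: separation.} If a particle has a neighbor closer than $2r_0$, delete it together with its periodic copies. Per period, this lowers the energy by at least $1$ and changes the incorrect area by at most $4\pi$. So we may assume that $X$ is $2r_0$-separated.

{\it Step 2: a partition of unity.} Call $z$ {\it bad} if $\Delta(z,10\ell)>M$. Let $\cZ$ be a maximal periodic $\ell$-separated set of bad points, and let $\beta$ be its density. Fix a smooth $\psi_0$ with values in $[0,1]$, equal to $0$ on $[0,10]$ and to $1$ on $[11,\infty)$. Put $\psi(y)=\prod_{z\in\cZ}\psi_0(|y-z|/\ell)$. The support of $\psi$ contains no bad points, so $\La(y)$ is defined on it. Set
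$$\chi_0=\cos\tfrac{\pi\psi}2,\qquad\chi_\La(y)=\sin\tfrac{\pi\psi(y)}2\;1_{\{\La(y)=\La\}}.$$
By Lemma \ref{major}, the supports of different $\chi_\La$ are at least $\ell$ apart. Hence these functions are weights with $h=C/\ell$, and $\chi_0^2+\sum_\La\chi_\La^2=1$. Their gradients vanish outside $\Omega=\bigcup_{z\in\cZ}\bB(z,11\ell)$, and so does $\chi_0$.

We write $a_0,\cD_0,\cE_0$ for the quantities formed with $\chi_0$, and $a_\La,\cD_\La,\cR_\La,\cE_\La$ for those formed with $\chi_\La$. The disks $\bB(z,10\ell)$, $z\in\cZ$, have bounded overlap, and $\chi_0=1$ on them. Therefore
\begin{equation}\label{beta}
a_0\le C\ell^2\beta,\qquad\cE_0+\sum_\La\cE_\La\le C\beta,\qquad\cD_0\ge cM\beta.
\end{equation}

{\it Step 3: misplaced particles.} We claim that
\begin{equation}\label{R}
\sum_\La\cR_\La\le C\delta\ell^2\Big(\beta+\sum_\La\cD_\La\Big).
\end{equation}
Cover the support of $\psi$ by disks $\bB(y,\ell)$ whose centers form a periodic $\ell$-separated subset of this support. For a given center put $\La=\La(y)$. At most $\delta\ell^2$ particles in $\bB(y,\ell)$ fail to be $\La$-sites. The centers within $16\ell$ of $\cZ$ have density at most $C\beta$, and they give the first term of \eqref{R}.

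For any other center, $\chi_\La=1$ on $\bB(y,5\ell)$. Let $\Delta'$ be the quantity $\Delta(A_\La^{-1}y,4\ell)$ for the set $A_\La^{-1}X$. It suffices to bound the number of failures by $C\delta\ell^2\Delta'$. This is clear if $\Delta'\ge\delta_0^2$. Otherwise apply Lemma \ref{rigid} to $A_\La^{-1}X$ with $r=2\ell$. The disk of radius $2\ell$ contains at least $c\ell^2$ points, all regular, and all but $\delta\ell^2$ of them are $A_\La^{-1}\La$-sites. So, for large $K$, the lattice provided by the lemma is $A_\La^{-1}\La$. The number of failures is then at most $CK^{-2}\ell^2\Delta'$, and \eqref{R} follows if $K^2\ge1/\delta$.

{\it Step 4: the long-range part.} In case (a) put $\varrho_0=\rho_0$ and $\varrho_\La=\rho(\La)$. In case (b) put $\varrho_0=\varrho_\La=\rho_*$. Define the function $\varrho=\varrho_0\chi_0^2+\sum_\La\varrho_\La\chi_\La^2$, and let $u=B*\varrho-b\varrho$. Applying the positivity of $\hat B$ to the measure $\sum_x\delta_x-\varrho\,dz$, we get
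$$B[X,1]+B(0)\av1_X\ge2b\av\varrho_X-b\av{\varrho^2}+2\av u_X-\av{\varrho u}.$$
In case (b), $u=0$. In case (a), \eqref{epsM} gives $|\nabla\varrho|\le C\sqrt M\ell^{-2}1_\Omega$, and
$$|u(x)|\le\int|B(y)|\,|y|\int_0^1|\nabla\varrho(x-ty)|\,dt\,dy.$$
Every translate of $\Omega$ has area fraction at most $C\ell^2\beta$ and contains at most $C\ell^2\beta$ particles per unit area. Moreover, $\int|B(y)||y|\,dy<\infty$; this is the only place where $s>3$ is used. Hence $\av{|u|}_X+\av{|u|}\le C\sqrt M\beta$. By convexity, $\av{\varrho^2}\le\varrho_0^2a_0+\sum\varrho_\La^2a_\La$. Since $S[X,\chi]$ is linear in $\chi^2$, in both cases
\begin{equation}\label{sum}
2e(X)\ge F_{\varrho_0}[X,\chi_0]+\sum_\La F_{\varrho_\La}[X,\chi_\La]-C\sqrt M\beta.
\end{equation}

{\it Step 5: summation.} To the first term of \eqref{sum} apply Lemma \ref{strain} with the lattice $\bA$ and $\eps=1/\ell$. Here $\cR_\bA\le C\ell^2\beta$, so by \eqref{small} and \eqref{beta} this term is at least $2e_*a_0+(cM-C)\beta$. To the other terms apply Lemma \ref{strain} with $\eps=C\sqrt M/\ell$, and use \eqref{R}. Since $a_0+\sum a_\La=1$, we obtain
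\begin{align*}
2(e(X)-e_*)\ge{}&\sum_\La\big[2(e(\La)-e_*)-b(\varrho_\La-\rho(\La))^2\big]a_\La\\
&+(cM-C\sqrt M-CM\delta)\,\beta+(c-CM\delta)\sum_\La\cD_\La.
\end{align*}
Take $M$ large and then $\delta$ small, so that the last two coefficients are positive. In both cases the square bracket vanishes for optimal $\La$. It is positive for the other near-triangular sub-lattices, of which there are finitely many. Using \eqref{R} once more, we see that $e(X)-e_*$ is at least a positive constant, depending on $\tau$, times
\begin{equation}\label{total}
\sum_{\La\text{ not optimal}}a_\La+\ell^2\beta+\sum_\La(\cD_\La+\cR_\La).
\end{equation}

It remains to compare \eqref{total} with $\theta(X)$. Let $\dist(z,\cZ)>12\ell$, so that $\chi_\La=1$ on $\bB(z,10)$ for $\La=\La(z)$. Suppose that $\La$ is optimal, that $z\notin\cV_\La$, and that all particles in $\bB(z,10)$ are $\La$-sites with $d_\La<\delta_0$. Then there is a particle $x\in\bB(z,1)$. Moving from $x$ along shortest vectors of $\La$, we find that $X$ contains $(x+\La)\cap\bB(z,5)$. The condition $d_\La<\delta_0$ excludes other particles from $\bB(z,2)$, so $z$ is correct. Thus $\theta(X)$ is at most $C$ times \eqref{total}.
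\end{proof}

\subsection{The proof of Theorem 1.}
Assertion (i) is Lemma II(a). Shifts of optimal sub-lattices have energy $e_*$, so they are PGSs, and every PGS has $\theta=0$. In that case the correct points are dense. The shifted sub-lattices attached to two correct points at distance less than $1/2$ agree on a disk of radius $3/2$. By Lemma I this disk contains a fundamental triangle of both, so they coincide. Hence $X$ is a single shifted optimal sub-lattice.

Given an invariant measure, restrict a sample to a fundamental parallelogram of the host lattice dilated by an integer factor $k$, and continue it periodically. Since $s>2$, the expectations of $e$ and $\theta$ converge, as $k\to\infty$, to the energy per unit area and the expected incorrect fraction of the measure. So \eqref{peierls} holds for invariant measures as well. Under a ground-state measure, almost surely almost every point is correct, and (ii) follows. \qed

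\subsection{The proof of Theorem 2.}
We return to the original units.

(i) Let $\mu\in[t,2t]$, and put $D_t=D(t)$ and $b'=2bD_t^{2-s}$. Let $\rho_*$ be the density of a sub-lattice that is optimal at $\mu$. If \eqref{cond} fails, there is a sub-lattice $\La$ such that $g=\rho(\La)-\rho_*$ satisfies
$$0<|g|\le CD_t^{-2},\qquad e_\mu(\La)-e_*(\mu)\le b'g^2/2.$$
At $\mu'=\mu+b'g$ we get
$$e_*(\mu')\le e_\mu(\La)-b'g\,\rho(\La)\le e_*(\mu)-(\mu'-\mu)(\rho_*+g/2).$$
Thus the mean of the non-decreasing function $-e_*'$ between $\mu$ and $\mu'$ differs from $\rho_*$ by at least $|g|/2$. So the positive measure $-e_*''$ gives the closed interval between $\mu$ and $\mu'$ a mass of at least $|\mu'-\mu|/(2b')$.

For small $b$ this interval lies in $[t/2,3t]$, where the total mass of $-e_*''$ is at most $CD_t^{-2}$. By the weak-type maximal inequality, the values $\mu$ in question have measure at most $Cb'D_t^{-2}\le Cbt$, with $C$ independent of $b$. For all other $\mu\in[t,2t]$, Lemma II(b) and Section 4.3 apply once $t$ is small. By Lemma \ref{split} the number $b$ is arbitrarily small, and (i) follows.

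(ii) We use the stripe instability pointed out by Spivak and Kivelson \cite{SK}. At $\mu_j$ there are optimal sub-lattices $\La,\La'$ of different densities. Choose $k$ with $k\bL\subseteq\La\cap\La'$, and partition $\bL$ into blocks $Q+v$, $v\in k\bL$. Given periodic $\sigma_v\in\{0,1\}$, use $\La$ in the blocks with $\sigma_v=0$ and $\La'$ in the others. Put $g=1_{\La'}-1_\La$ and
$$J(v)=\sum_{x,y\in Q}g(x)g(y)\,|v+x-y|^{-s},\qquad v\in k\bL\setminus0.$$
Since $\sum_Qg\ne0$, we have $J(v)\sim c|v|^{-s}$ with $c>0$. The energy is a quadratic polynomial in $\sigma$ with pair coupling $J$, and the two constant patterns have the same energy. Therefore
$$e=e_*-\frac1{4k^2}\sum_{v\ne0}J(v)\,p(v),$$
where $p(v)$ is the fraction of $v'$ with $\sigma_{v'}\ne\sigma_{v'+v}$.

Take alternating stripes, each $R$ blocks wide. Then $p(v)=|v_1|/R$ for $|v_1|\le R$, where $v_1$ is the block coordinate across the stripes. Only finitely many $J(v)$ are negative, and $\sum J(v)|v_1|=+\infty$ for $s\le3$. Hence $e<e_*$ for large $R$. By continuity this strict inequality persists near $\mu_j$. \qed

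\section{Plateaux on $\bZ^2$ and a norm form. Proof of Theorem 3}

We work in the original units, with $\bZ^2=\bZ[i]$. Following \cite[Section 5]{MSS}, we identify a lattice triangle $0,u,v$ with an element of $\bZ[\zeta]=\bZ[i]+\om\bZ[i]$, where $\zeta=e^{i\pi/6}$. In our notation this element is $v-\om u$. Put $N=\operatorname{Im}(\bar uv)$ and $t=|u|^2+|v|^2-\operatorname{Re}(\bar uv)$. Both are integers, $N$ is the index of the sub-lattice with the positively oriented basis $u,v$, and
\begin{equation}\label{norm}
|v-\om u|^2=t-\sqrt3N=\frac r{t+\sqrt3N},
\end{equation}
where the norm $r=t^2-3N^2$ is a positive integer.

By Lemma I and \eqref{norm}, $\dist(\sqrt3N_j,\bZ)\le CN_j^{-1/5}$. Since $\dist(\sqrt3k,\bZ)\ge c/k$ for $k\ge1$, we get $N_{j+1}-N_j\ge cN_j^{1/5}$. Next, both $N_j$ and $N_{j+1}$ are indices of optimal sub-lattices at $\mu_{j+1}$. By Lemma I both equal $\frac{\sqrt3}2D^2+O(D^{4/5})$, and the upper bound follows.

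Now choose $u,v\in\bZ[i]$ with $v-\om u=(1-\zeta)^k$. As $|1-\zeta|^2=2-\sqrt3$, this gives a sub-lattice $\La$ with $t+\sqrt3N=(2+\sqrt3)^k$ and $r=1$. Choose $\mu$ so that $\frac{\sqrt3}2D^2=N$. We show that, for large $k$, every optimal sub-lattice $\La'$ has index $N$.

For any basis $u,v$, write the linear map $1\mapsto u/D$, $\om\mapsto v/D$ as $z\mapsto pz+q\bar z$. Then $|v-\om u|^2=3D^2|q|^2$. The rescaled energy is a smooth function of $|p|$ and $q/p$. It is invariant under $q/p\mapsto\om^2q/p$ and is stationary at $|p|=1$, $q=0$. Hence, near this point,
$$e-e_0=(1+o(1))\big(\kappa_1(|p|-1)^2+\kappa_2|q|^2\big),$$
where $\kappa_1,\kappa_2>0$ by \eqref{deps}, \eqref{F} and \eqref{stab}.

For $\La$ we have $|p|^2-|q|^2=1$, so $e-e_0=(\kappa_2+o(1))|q|^2$. For $\La'$ take the basis from Lemma I, with the corresponding $N',r',q'$. Then $N'/N\to1$, and \eqref{norm} gives $|q'|^2=(r'+o(1)r')|q|^2$. Optimality of $\La'$ forces $r'=1$. Successive positive solutions of the Pell equation have ratio greater than $3$, so $N'=N$. Thus $\mu$ is not a break point, and $N$ is one of the $N_j$. \qed

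\end{document}
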